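# Failure of the vanishing viscosity limit for analytic Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Tonelli Hamiltonians on the two-dimensional torus, with trigonometric polynomial coefficients, for which the solutions of the viscous ergodic problem have no limit as the viscosity vanishes. A discount of the same order as the viscosity does not restore convergence. This gives a negative answer in the regime left open by Wang and Zhang. The proof studies the viscous equation along the edges and at the vertices of a network of separatrices. In dimension three we also obtain a counterexample for an eikonal equation with analytic data.

**MSC 2020:** 35F21, 35B25, 35D40, 37J51, 35R02.

**Keywords:** Vanishing viscosity, vanishing discount, Hamilton–Jacobi equation, selection problem, network.

## 1 Introduction

The ergodic Hamilton–Jacobi equation $H(x,\nabla u)=c$ on the torus appears in homogenization, in Aubry–Mather theory and in the study of the forced Burgers equation. Its solutions need not be unique, even up to constants, and one would like a regularization to select one of them. If the critical value $c$ is normalized to zero, the two classical regularizations, discount and viscosity, are contained in
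$$\lambda v-\varepsilon\Delta v+H(x,\nabla v)=0 .$$
For $\lambda=0$ the right-hand side is replaced by an ergodic constant $c(\varepsilon)$.

For $\varepsilon=0$ and convex $H$, convergence as $\lambda\to0$ was proved by Davini, Fathi, Iturriaga and Zavidovique [7]. For $\lambda=0$ the question goes back to Jauslin, Kreiss and Moser [8], and convergence is known under hyperbolicity and non-degeneracy conditions on the Aubry set [1, 4, 8]. Recently Liu, Tran and Yu [12] found a one-dimensional counterexample.

When both parameters vanish, Wang and Zhang [14] proved convergence for every Tonelli Hamiltonian provided that $\varepsilon/\lambda\to0$. They left open the critical regime, in which $\varepsilon$ and $\lambda$ are comparable. Mitake, Ni and Tran [13] obtained convergence in that regime for $H=|p|^2-f(x)$ with finitely many non-degenerate wells. They also adapted the example of [12] to $\lambda=\varepsilon^\gamma$, $\gamma>1$. The counterexamples of [12, 13] use potentials that oscillate infinitely often near a well, so they are not analytic.

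We show that neither analyticity nor a critical discount forces convergence. For every $M>0$ we find a Hamiltonian on $\mathbb T^2$, with trigonometric polynomial coefficients, whose normalized solutions diverge for every choice of $\lambda\in[0,M\varepsilon]$. Moreover $c(\varepsilon)$ is not differentiable at $0$ (Theorem 5.1). Hence the condition $\varepsilon/\lambda\to0$ of [14] is necessary in every dimension $d\ge2$. For $\lambda=0$ and $d\ge3$ we also give an analytic counterexample of the form $|p+P|^2-f(x)$ (Theorem 5.2).

Our argument bears some resemblance to the treatment of networks by Camilli, Marchi and Schieborn [5]. There the viscous eikonal equation is linearized by a logarithmic transformation, the edges are handled by classical arguments, and the effect of the viscosity at the vertices is captured by one-dimensional estimates. In [5] the network is the domain and its vertices carry a Kirchhoff condition. Here the network consists of the separatrices of a flow, and the vertex condition is replaced by a bound on the time that the viscous dynamics spends there.

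We proceed in three steps. We first build a family of flows depending on a slope $\alpha$ and reduce the equation to a linear eigenvalue problem. Next we estimate the eigenvalue. For rational $\alpha$ the network closes up and the dynamics can spend almost all its time at a vertex, whereas for quadratic irrational $\alpha$ it cannot. Finally, Baire's theorem gives slopes for which the two behaviours alternate as $\varepsilon\to0$.

The flows are of the type introduced by Arnold [2], with a stopping point as in Kochergin [11]. The logarithmic passage time near a noisy saddle is classical [3, 10]. Deducing non-convergence from sensitive dependence on a parameter is familiar from zero-temperature limits of Gibbs measures [6].

Section 2 fixes the notation and describes the network. Section 3 introduces the linear problem, and Section 4 contains the estimates. The main results are proved in Section 5, with the eikonal equation in Section 5.1. Three technical lemmas are proved in Appendix A.

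## 2 Notation and preliminary definitions

### 2.1 The viscous problems

Let $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$. We consider the Tonelli Hamiltonians
$$H(x,p)=|p|^2+B(x)\cdot p+V(x),\qquad B,V\ \text{smooth}.\tag{2.1}$$
The critical value of $H$ is the unique $c$ for which $H(x,\nabla u)=c$ has a viscosity solution. For $\varepsilon,\lambda>0$, let $v_{\varepsilon,\lambda}$ be the unique smooth solution of
$$\lambda v-\varepsilon\Delta v+H(x,\nabla v)=0\quad\text{in }\mathbb T^d.\tag{2.2}$$
There is a unique constant $c(\varepsilon)$ for which
$$-\varepsilon\Delta v+H(x,\nabla v)=c(\varepsilon)\quad\text{in }\mathbb T^d\tag{2.3}$$
has a smooth solution. This solution is unique up to constants, and $v_{\varepsilon,0}$ denotes the one with minimum $0$. The following standard estimate is proved in Appendix A.

**Lemma 2.1.** *For $0<\varepsilon\le1$ and $\lambda\ge0$ we have $|\nabla v_{\varepsilon,\lambda}|\le C$, where $C$ depends only on $d$ and on bounds for the $C^1$ norms of $B$ and $V$.*

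### 2.2 A network of separatrices

Set $\mathbb L=2\pi\mathbb Z^2$, $\nabla^\perp=(\partial_2,-\partial_1)$ and
$$N_y(x)=2-\cos(x_1-y_1)-\cos(x_2-y_2).$$
Thus $0\le N_y\le4$, and $N_y$ vanishes only on $y+\mathbb L$. For $j\in\mathbb Z$, we call the strip $\{|x_1-2\pi j|\le\pi\}$ *column $j$*.

The function
$$h_0(x)=x_2+(1+\cos x_1)(1+\cos x_2)$$
has, modulo $\mathbb L$, two critical points: a non-degenerate maximum $z_0=(0,\pi/6)$ and a non-degenerate saddle $s=(0,5\pi/6)$. Put $h_*=h_0(s)$. Let $m=(0,m_2)$ be the unique point with $m_2<\pi/6$ and $h_0(m)=h_*$.

Fix a small closed disc $\mathcal D$ centred at $z_0$, and $t_0>0$ smaller than its radius. Define
$$F=F_1+iF_2,\qquad F_1=N_{z_0}-(1-\cos t_0),\qquad F_2=\sin x_1 .$$
Modulo $\mathbb L$, the function $F$ takes values in $(-\infty,0]$ exactly on the segment with endpoints $(0,\pi/6\pm t_0)$, and it vanishes only at these endpoints. Put $o=(0,\pi/6+t_0)$.

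Off this segment, the principal argument $\vartheta$ of $F$ is smooth and periodic, and it vanishes on $\{x_1=0\}$. Let $\chi$ be a smooth periodic cutoff, equal to $0$ near the segment and to $1$ outside $\mathcal D+\mathbb L$. For parameters $\alpha\in\mathbb R$ and $\mu>0$ define
$$h_1=h_0+\alpha(x_1-\sin x_1)-\mu\,\partial_1\vartheta(s)\sin x_1,\qquad h=h_1+\mu\chi\vartheta,$$
$$X=X_\alpha=N_m\big[\,|F|^2\nabla^\perp h_1+\mu(F_1\nabla^\perp F_2-F_2\nabla^\perp F_1)\big].$$
The components of $X$ are trigonometric polynomials. Since $|F|^2\nabla\vartheta=F_1\nabla F_2-F_2\nabla F_1$, we have
$$X=N_m|F|^2\,\nabla^\perp h\quad\text{outside }\mathcal D+\mathbb L.\tag{2.4}$$
Moreover $\nabla h(s)=0$, $h(s)=h(m)=h_*$, and
$$h(x+2\pi k)=h(x)+2\pi(\alpha k_1+k_2),\qquad k\in\mathbb Z^2.\tag{2.5}$$

**Lemma 2.2.** *We can fix $\mathcal D$, $t_0$, $\mu$ and $I=[-\alpha_0,\alpha_0]$, $\alpha_0>0$, so that the following hold for all $\alpha\in I$.*

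i) *On the sides of the columns, $\partial_2h>0$ and $X_1>0$. Outside $\mathcal D+\mathbb L$, the field $X$ vanishes only on $\{s,m\}+\mathbb L$.*

ii) *In column $0$, the set $\Gamma=\{h=h_*\}$ is a network with four edges, oriented by $X$: $e_1$ goes from the left side to $s$, $e_2$ from $s$ to $m$, $e_3$ from $m$ to $s$, and $e_4$ from $s$ to the right side. As $t\downarrow0$, the arc of $\{h=h_*+t\}$ that crosses the column converges to $\bar e_1\cup\bar e_4$.*

iii) *The loop $\bar e_2\cup\bar e_3$ encloses a closed annulus of regular closed level curves of $h$, which in turn encloses $\mathcal D$.*

iv) *There are $r,\nu>0$, independent of $\alpha$, such that $O'=\bar B(o,2r)\subset\mathcal D$ and $X(x)\cdot(x-o)\le-\nu|x-o|^2$ on $O'$.*

The proof is in Appendix A. We put $O=\bar B(o,r)$.

By the Morse lemma with parameters, there are coordinates $(\xi,\eta)$ near $s$ with $h-h_*=\xi\eta$. By (2.4), after exchanging them if necessary,
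$$X\cdot\nabla\xi=g\,\xi,\qquad X\cdot\nabla\eta=-g\,\eta,\qquad g\ge g_0>0.\tag{2.6}$$
Fix $\delta>0$ small and set $U=\{|\xi|,|\eta|\le\delta\}$ and $U'=\{|\xi|,|\eta|<2\delta\}$. We may assume that $\bar U'$ lies inside column $0$, meets $\Gamma$ only along the coordinate axes, and is disjoint from the annulus in iii) and from the nontrivial translates of $\Gamma$.

All these objects depend smoothly on $\alpha$ in the compact interval $I$. Unless stated otherwise, positive constants $c,C$ are independent of $\alpha$ and $\varepsilon$.

## 3 The viscous equation and its linearization

### 3.1 Linear problems

Let $\mathcal L=\varepsilon\Delta+X\cdot\nabla$ on $\mathbb T^2$. It generates the diffusion
$$dY_t=X(Y_t)\,dt+\sqrt{2\varepsilon}\,dW_t .$$
Given a smooth function $\kappa$, the Krein–Rutman theorem provides a unique number $\Lambda_\varepsilon$ for which
$$\mathcal L\phi=(\kappa-\Lambda_\varepsilon)\phi\tag{3.1}$$
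has a positive solution. If $\phi,\psi$ are positive $C^2$ functions, then
$$\mathcal L\psi/\psi\le\mathcal L\phi/\phi\quad\text{at every local maximum of }\psi/\phi.\tag{3.2}$$
Applying this at the extrema of the quotient by the eigenfunction gives the next lemma.

**Lemma 3.1.** *If $\psi\in C^2(\mathbb T^2)$ is positive, then*
$$\min(\kappa-\mathcal L\psi/\psi)\le\Lambda_\varepsilon\le\max(\kappa-\mathcal L\psi/\psi).$$
*If $\psi\in C^2(\bar\Omega)$ is positive in an open set $\Omega$ and vanishes on $\partial\Omega$, then $\Lambda_\varepsilon\le\sup_\Omega(\kappa-\mathcal L\psi/\psi)$.*

Taking for $\psi$ the eigenfunction of a nearby parameter shows that $\Lambda_\varepsilon$ is continuous in $\alpha$ for fixed $\varepsilon$.

### 3.2 Semilinear problems

Let $\kappa$ be a trigonometric polynomial with mean $\bar\kappa$, and let $w$ be a trigonometric polynomial with $\Delta w=\kappa-\bar\kappa$. Define
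$$H_\alpha(x,p)=|p-\nabla w(x)|^2-X_\alpha(x)\cdot(p-\nabla w(x)).\tag{3.3}$$
This Hamiltonian has the form (2.1), with trigonometric polynomial coefficients. Its critical value is $0$, because $H_\alpha(x,\nabla w)=0$.

**Lemma 3.2.** *For $H_\alpha$ we have $c(\varepsilon)=\varepsilon(\bar\kappa-\Lambda_\varepsilon)$. There is $C_0$, depending on $\kappa$, such that for $\varepsilon\le1$ and $\lambda\ge0$ the function $\phi=\exp((w-v_{\varepsilon,\lambda})/\varepsilon)$ satisfies*
$$|\mathcal L\phi/\phi-\kappa+\Lambda_\varepsilon|\le C_0\lambda/\varepsilon.\tag{3.4}$$

*Proof.* Write $v=v_{\varepsilon,\lambda}$. A direct computation gives
$$\varepsilon\,\mathcal L\phi/\phi=-\varepsilon\Delta v+H_\alpha(x,\nabla v)+\varepsilon(\kappa-\bar\kappa).$$
For $\lambda=0$ this is (3.1), with the stated value of $c(\varepsilon)$. For $\lambda>0$ it reads $\kappa-\mathcal L\phi/\phi=\bar\kappa+\lambda v/\varepsilon$. By Lemma 2.1 this function has oscillation at most $C_0\lambda/\varepsilon$. By Lemma 3.1 its range contains $\Lambda_\varepsilon$. ∎

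## 4 A priori estimates for the viscous equation

We first consider rational slopes. In this case the continuation of $e_4$ reaches a translate of $e_1$, and the network contains a cycle that avoids $m$.

**Proposition 4.1.** *Let $\kappa\ge0$ and $\kappa(s)=0$. If $\alpha\in I$ is rational, then $\Lambda_\varepsilon\to0$ as $\varepsilon\to0$.*

*Proof.* Lemma 3.1 with $\psi=1$ gives $\Lambda_\varepsilon\ge0$. Write $\alpha=p/q$ in lowest terms.

Consider an orbit entering column $j$ at a level outside $h_*+2\pi(\alpha j+\mathbb Z)$. It meets no translate of $\Gamma$ in that column, and hence no translate of $\mathcal D$. It therefore follows a compact arc of a level curve on which $X\ne0$. By Lemma 2.2 i), it leaves through the right side.

For $0<t<2\pi/q$, the orbit $\gamma_t$ entering column $0$ at level $h_*+t$ thus crosses all the columns. By (2.5), it closes up in $\mathbb T^2$ after $q$ of them. These orbits fill an annulus on which $t$ is a smooth coordinate.

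Let $K(t)$ be the time average of $\kappa$ on $\gamma_t$. As $t\downarrow0$, the time spent in columns $1,\dots,q-1$ stays bounded, since the level $h_*$ is of the above kind in those columns. By Lemma 2.2 ii), the time spent in column $0$ tends to infinity, while the time spent there outside any fixed neighbourhood of $s$ stays bounded. Hence $K(t)\to\kappa(s)=0$.

Given $\sigma>0$, choose $0<t_1<t_2<2\pi/q$ with $K\le\sigma$ on $[t_1,t_2]$. On $\Omega=\{t_1<t<t_2\}$, integration along the orbits gives $G\in C^\infty(\bar\Omega)$ with $X\cdot\nabla G=\kappa-K(t)$. Set
$$\psi=(t-t_1)^2(t_2-t)^2e^{G}.$$
Then $\Delta\psi>0$ near $\partial\Omega$. Consequently $\Delta\psi\ge-C'\psi$ in $\Omega$, with $C'$ independent of $\varepsilon$. It follows that $\kappa-\mathcal L\psi/\psi\le\sigma+C'\varepsilon$, and Lemma 3.1 concludes the proof. ∎

For irrational slopes we need the following estimate at the vertex $s$. It is proved in Appendix A with a barrier depending on the single variable $\xi$.

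**Lemma 4.1.** *Let $\tau$ be the exit time of $Y$ from $U'$. There are $\beta>0$ and $C_1\geq 1$ such that, for small $\varepsilon$ and all $x\in U$,*
$$\mathbb E_x\,e^{\beta\tau}\le C_1\big(|h(x)-h_*|+\varepsilon^{1/4}\big)^{-2}.$$

**Proposition 4.2.** *For every $k_0>0$ there is $a>0$ with the following property. If $\alpha\in I$ is a quadratic irrational and $\varepsilon$ is small enough, depending on $\alpha$, then there is $T\in[\ell,\ell^3]$, where $\ell=\log(1/\varepsilon)$, such that*
$$\max_x\ \mathbb E_x\exp\Big(-k_0\int_0^TN_s(Y_t)\,dt\Big)<e^{-aT}.\tag{4.1}$$

*Proof.* We use two facts on continued fractions [9]. First, if $q$ is the denominator of a convergent of $\alpha$, then
$$\operatorname{dist}(j\alpha,\mathbb Z)>\frac1{2q}\qquad\text{for }0<|j|<q.\tag{4.2}$$
Second, for a quadratic irrational the ratios of consecutive denominators are bounded. For small $\varepsilon$ we can therefore choose such a $q$ in $[\ell^2,\ell^3]$. Set $T=q/(1+\max_{\alpha\in I}\|X_\alpha\|_\infty)$.

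Lift $Y$ to $\mathbb R^2$, and let $A$ be the time in $[0,T]$ that it spends outside $U+\mathbb L$. Since $N_s\ge c$ outside $U+\mathbb L$, it is enough to find $\sigma\in(0,1/2)$, independent of $\alpha$, such that
$$\mathbb P_x(A\le\sigma T)\le e^{-T}+e^{-\beta T/4}\qquad\text{for all }x.\tag{4.3}$$
Indeed, any $a<\min\{1,\beta/4,ck_0\sigma\}$ then satisfies (4.1) for small $\varepsilon$.

*Step 1: Passages through the vertices.* Let $t_1$ be the first entrance time into $U+\mathbb L$. Given $t_i$, let $s_i\in s+\mathbb L$ be the saddle in the translate of $U$ that contains $Y_{t_i}$. Let $t_i'$ be the next exit time from the corresponding translate of $U'$, and let $t_{i+1}$ be the next entrance time into $U+\mathbb L$. Put
$$n=\#\{i:\ t_i\le T\},\qquad d_i=|h(Y_{t_i})-h(s_i)|+\varepsilon^{1/4},$$
$$\Pi=\prod_{i=1}^n C_1^{-1}d_i^2\,e^{\beta(t_i'-t_i)}.$$
By Lemma 4.1 and the strong Markov property, on $\{t_i\le T\}$ the $i$-th factor has conditional expectation at most $1$ given the past up to $t_i$. Fatou's lemma gives $\mathbb E_x\Pi\le1$. Hence
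$$\mathbb P_x(\Pi\ge e^{\beta T/4})\le e^{-\beta T/4}.\tag{4.4}$$

*Step 2: Conservation of $h$.* The event
$$E=\Big\{\sqrt{2\varepsilon}\,\sup_{t\le T}|W_t|\le\varepsilon^{1/3}\Big\}$$
has probability at least $1-e^{-T}$ for small $\varepsilon$, by the Gaussian tail bound. From now on we work on $E\cap\{A\le\sigma T\}$, where necessarily $n\ge1$.

On $[0,T]$, the $C^1$ curve $Z_t=Y_t-\sqrt{2\varepsilon}\,W_t$ satisfies
$$|Y-Z|\le\varepsilon^{1/3},\qquad|\dot Z-X(Z)|\le C\varepsilon^{1/3}.\tag{4.5}$$
By (2.4), $|\frac d{dt}h(Z)|\le C\varepsilon^{1/3}$ outside $\mathcal D+\mathbb L$. Since $T\le\ell^3$, the curve $Z$ cannot cross a translate of the annulus in Lemma 2.2 iii). As $n\ge1$, it never meets $\mathcal D+\mathbb L$. Therefore
$$|h(Y_t)-h(Y_0)|\le\varepsilon^{1/4}\qquad\text{for }t\le T.\tag{4.6}$$

For $i<n$, the interval $(t_i',t_{i+1})$ is spent outside $U+\mathbb L$. By (4.5) its length is at least $c$. Hence
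$$n\le1+CA.\tag{4.7}$$

*Step 3: Motion along the edges.* Let $d_*>0$ be a small constant. Consider an index $i<n$ with $d_i\le d_*$, and translate so that $s_i=s$.

By (2.6) and (4.5), $|\eta(Y_t)|\le\delta+C\varepsilon^{1/3}$ on $[t_i,t_i']$. The exit from $U'$ therefore occurs through $|\xi|=2\delta$. By (4.6), $|\eta(Y_{t_i'})|\le Cd_i$. Thus $Y_{t_i'}$ is within $Cd_i$ of the point where $e_2$ or $e_4$ leaves $U'$.

Let $\gamma$ be the forward orbit of that point. Since $\varepsilon^{1/3}\le d_i$, Gronwall's lemma gives
$$|Y_{t_i'+t}-\gamma(t)|\le Cd_ie^{Ct}\qquad\text{for }0\le t\le T-t_i'.\tag{4.8}$$

*Case (a): exit along $e_2$.* The orbit $\gamma$ converges to $m$ and stays at distance at least $c$ from $U+\mathbb L$. Evaluating (4.8) at the time $t_{i+1}$, we obtain
$$\log(1/d_i)\le C(t_{i+1}-t_i')+C.$$
The sum of $\log(1/d_i)$ over the indices of this type is therefore at most $C(A+n)$.

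*Case (b): exit along $e_4$.* The orbit $\gamma$ crosses the right side of the column in bounded time, staying away from $U+\mathbb L$. If $d_*$ is small enough, (4.8) shows that $Z$ crosses that side before $t_{i+1}$. It cannot cross back during $[0,T]$, by (4.5) and Lemma 2.2 i). Thus the saddles $s_i$ of this type lie in pairwise distinct columns $j_i$.

By the choice of $T$, the numbers $j_i$ differ by less than $q$. By (2.5) and (4.6),
$$d_i\ge2\pi\operatorname{dist}\Big(\frac{h(Y_0)-h_*}{2\pi}-\alpha j_i,\ \mathbb Z\Big).$$
By (4.2), the points $\alpha j_i$ are $1/(2q)$-separated modulo $1$. Hence the $l$-th smallest of these $d_i$ is at least $(l-1)/q$, and the smallest is at least $\varepsilon^{1/4}$. If $\sigma$ is small, (4.7) gives $n\le q$. The sum of $\log(1/d_i)$ over the indices of this type is then at most
$$\ell+\sum_{l=1}^n\log\frac ql\le\ell+n\log\frac{eq}n .$$

*Step 4: Conclusion.* An index with $d_i>d_*$ contributes at most $C$ to $\sum_i\log(1/d_i)$, and the index $n$ contributes at most $\ell$. For large $T$ we have $n\le C\sigma T$. Also $q\le CT$, and $n\mapsto n\log(eq/n)$ is increasing for $n\le q$. We deduce
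$$\sum_{i=1}^n\log\frac{C_1}{d_i^2}\le C\sigma\log(1/\sigma)\,T+C\ell .$$
Fix $\sigma$ so that the first term is at most $\beta T/8$. Since $\ell=o(T)$, the whole sum is at most $\beta T/4$ for small $\varepsilon$.

On the other hand, $\sum_{i\le n}(t_i'-t_i)\ge T-A\ge T/2$. Thus $\Pi\ge e^{\beta T/4}$ on $E\cap\{A\le\sigma T\}$, and (4.3) follows from (4.4). ∎

## 5 The vanishing viscosity limit

We can now prove the main result. The sequence of viscosities may be prescribed in advance.

**Theorem 5.1.** *Let $d\ge2$, $M>0$ and $\varepsilon_n\downarrow0$. There is a Hamiltonian of the form (2.1) on $\mathbb T^d$, with trigonometric polynomial coefficients and critical value $0$, such that:*

i) *the sequence $c(\varepsilon_n)/\varepsilon_n$ has no limit;*

ii) *for every choice of $\lambda_n\in[0,M\varepsilon_n]$ and of constants $\gamma_n\in\mathbb R$, the sequence $v_{\varepsilon_n,\lambda_n}-\gamma_n$ does not converge.*

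By Lemma 2.1, pointwise and uniform convergence are equivalent in ii).

*Proof.* It suffices to treat $d=2$. In higher dimension we add $p_3^2+\dots+p_d^2$ to $H$, and by uniqueness the solutions depend only on $(x_1,x_2)$.

*Step 1: Choice of $\kappa$.* Let $k_0=\inf_{\mathbb T^2\setminus O}N_o>0$, and let $a$ be given by Proposition 4.2. Define
$$b=\min\{k_0,a/20\},\qquad\kappa=N_s(N_o+b).$$
Then $\kappa(s)=0$, $\kappa(o)\le4b$ and $b_1:=\min_{O'}\kappa>0$. Moreover
$$\kappa\ge bN_s\ \text{ on }\mathbb T^2,\qquad\kappa\ge k_0N_s\ \text{ outside }O.$$
Let $H_\alpha$ be given by (3.3). We first assume that $M\le M_0:=\min\{a,b_1\}/(4C_0)$.

Apply Lemma 3.1 on a small disc $B(o,r')$ with $\psi=(r'^2-|x-o|^2)^2$. There $X\cdot\nabla\psi\ge0$ by Lemma 2.2 iv), and $\Delta\psi\ge-C\psi$. Hence
$$\Lambda_\varepsilon\le5b\le a/4\qquad\text{for small }\varepsilon.\tag{5.1}$$

*Step 2: Choice of $\alpha$.* For $j\ge1$ define two subsets of $I$:

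- $\mathcal G_j$ is the set of $\alpha$ such that $\Lambda_{\varepsilon_n}<1/j$ for some $n\ge j$;
- $\mathcal G_j'$ is the set of $\alpha$ such that (4.1) holds for some $\varepsilon=\varepsilon_n$ with $n\ge j$ and some $T\in[\ell,\ell^3]$.

For fixed $\varepsilon$ and $T$, both $\Lambda_\varepsilon$ and the left-hand side of (4.1) are continuous in $\alpha$. So these sets are open. They are dense by Propositions 4.1 and 4.2. By Baire's theorem we can fix $\alpha$ in all of them.

We obtain a *first subsequence* of $(\varepsilon_n)$ along which $\Lambda_\varepsilon\to0$, and a *second subsequence* along which (4.1) holds.

*Step 3: Proof of i).* Apply Itô's formula to the eigenfunction in (3.1), starting from one of its maximum points. Along the second subsequence, Jensen's inequality and (4.1) give
$$e^{-\Lambda_\varepsilon T}\le\max_x\mathbb E_x\exp\Big(-b\int_0^TN_s(Y_t)\,dt\Big)\le e^{-abT/k_0}.$$
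Thus $\Lambda_\varepsilon\ge ab/k_0$ along it, and $\Lambda_{\varepsilon_n}$ has no limit. Assertion i) follows from Lemma 3.2.

*Step 4: Proof of ii).* For a continuous function $v$ put
$$\Theta(v)=\min_O(v-w)-\min_{\mathbb T^2}(v-w).$$
This functional is continuous under uniform convergence and is unchanged by adding constants. It is enough to show that $\Theta(v_{\varepsilon_n,\lambda_n})$ has no limit. Write $v=v_{\varepsilon_n,\lambda_n}$, $\varepsilon=\varepsilon_n$ and $\phi=e^{(w-v)/\varepsilon}$, so that
$$\Theta(v)=\varepsilon\log\big(\max\phi\,/\max_O\phi\big).$$

Along the first subsequence, (3.4) eventually gives $\mathcal L\phi\ge(b_1/2)\phi$ on $O'$. Let $\nu_1=\min\{\nu/2,b_1/16\}$ and
$$\psi=\exp\big(\nu_1(|x-o|^2-4r^2)/\varepsilon\big).$$
By Lemma 2.2 iv),
$$\frac{\mathcal L\psi}{\psi}=4\nu_1+\frac{4\nu_1^2|x-o|^2+2\nu_1X\cdot(x-o)}{\varepsilon}\le4\nu_1<\frac{b_1}2\quad\text{on }O'.$$
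By (3.2), $\phi/\psi$ has no interior maximum in $O'$. Since $\psi=1$ on $\partial O'$, we get $\phi\le\psi\max\phi$ on $O'$. Therefore
$$\Theta(v)\ge3\nu_1r^2.\tag{5.2}$$

Along the second subsequence, (3.4) and (5.1) give $\mathcal L\phi\ge(\kappa-a/2)\phi$. Let $\tau$ be the hitting time of $O$. By Itô's formula,
$$\phi(x)\le\mathbb E_x\Big[\exp\Big(\int_0^{T\wedge\tau}\big(\tfrac a2-\kappa(Y_t)\big)\,dt\Big)\phi(Y_{T\wedge\tau})\Big].$$
We split the expectation according to whether $\tau\le T$. Before time $\tau$ we have $\kappa\ge k_0N_s$, so (4.1) yields
$$\max\phi\le e^{aT/2}\max_O\phi+e^{-aT/2}\max\phi .$$
For small $\varepsilon$ this implies $\Theta(v)\le\varepsilon(aT/2+\log2)$, which tends to $0$ because $T\le\ell^3$. Together with (5.2), this proves ii).

*Step 5: Arbitrary $M$.* The constant $M_0$ does not depend on the sequence $(\varepsilon_n)$. Choose an integer $J$ with $M\le J^2M_0$. Let $H$ be the Hamiltonian just constructed for the sequence $(J\varepsilon_n)$.

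If $v$ solves (2.2) or (2.3) for $H$ with parameters $(J\varepsilon,\lambda/J)$, then $v(Jx)/J$ solves the same problem for $H(Jx,p)$ with parameters $(\varepsilon,\lambda)$. In (2.3) the ergodic constant is unchanged. Since $\lambda\le M\varepsilon$ implies $\lambda/J\le M_0J\varepsilon$, the Hamiltonian $H(Jx,p)$ has the required properties. ∎

**Corollary 5.1.** *Let $d\ge2$, and let $\varepsilon_n,\lambda_n$ be positive sequences tending to $0$ such that $\varepsilon_n/\lambda_n$ does not tend to $0$. Then there is a real-analytic Tonelli Hamiltonian on $\mathbb T^d$, with critical value $0$, for which $v_{\varepsilon_n,\lambda_n}$ does not converge, even modulo constants.*

*Proof.* Apply Theorem 5.1 to a subsequence along which $\varepsilon_n$ decreases and $\lambda_n/\varepsilon_n$ is bounded. ∎

**Remark 5.1.** Step 3 also shows that the principal eigenvalue of $-\varepsilon\Delta-X\cdot\nabla+\kappa$ on $\mathbb T^2$ need not converge as $\varepsilon\to0$, even when $X$ and $\kappa$ are trigonometric polynomials.

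### 5.1 Example: the eikonal equation

For $\lambda=0$, one more dimension allows a counterexample with constant $B$. The relevant network is now a circle with two vertices, and the viscosity decides at which vertex the solution is lower.

**Theorem 5.2.** *Let $d\ge3$ and $\varepsilon_n\downarrow0$. There are $P\in\mathbb R^d$ and a real-analytic function $f\ge0$ on $\mathbb T^d$ such that, for $H(x,p)=|p+P|^2-f(x)$, the sequence $v_{\varepsilon_n,0}$ does not converge, even modulo constants.*

*Proof.* As before, we may take $d=3$. Write $x=(\theta,z)\in\mathbb T^2\times\mathbb T$ and $\omega=(1,\alpha)$, with $\alpha\in[0,1]$. Let $Q_0$ and $Q_1$ be the sets of reduced fractions $p/q\in(0,1)$ with $q$ even and $q$ odd, respectively. Both sets are dense. For $j=0,1$ define
$$S_j(\theta)=1+\delta_0\sum_{p/q\in Q_j}e^{-q}\cos(p\theta_1-q\theta_2),\qquad a_j=S_j^2-\tfrac12\,\omega\cdot\nabla S_j .$$
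Here $\delta_0>0$ is so small that $S_j,a_j\ge1/2$ for all $\alpha\in[0,1]$. Set
$$f=\sin^2z\,\big(a_0\cos^2(z/2)+a_1\sin^2(z/2)\big).$$
Then $f$ is analytic and $f\ge\frac12\sin^2z$. Near the two vertices,
$$f=a_0z^2+O(z^4),\qquad f=a_1\zeta^2+O(\zeta^4),\quad\text{where }\zeta=z-\pi .$$

Take $P=-(\omega,0)/2$. Subtracting the constant $|P|^2$, we may work with $H=|p|^2-\omega\cdot p_\theta-f$. Let
$$u_\varepsilon=v_{\varepsilon,0},\qquad\Theta_\varepsilon(\alpha)=\min_{z=\pi}u_\varepsilon-\min_{z=0}u_\varepsilon .$$
We claim that $\Theta_\varepsilon(\alpha)\ge1/2$ for each $\alpha\in Q_0$ and all small $\varepsilon$, depending on $\alpha$. Exchanging the two vertices then gives $\Theta_\varepsilon(\alpha)\le-1/2$ for $\alpha\in Q_1$ and small $\varepsilon$.

By Lemma 2.1 and uniqueness, $\Theta_\varepsilon$ is continuous in $\alpha$. Baire's theorem then provides $\alpha$ such that $\Theta_{\varepsilon_n}(\alpha)>1/4$ infinitely often and $\Theta_{\varepsilon_n}(\alpha)<-1/4$ infinitely often. The theorem follows.

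To prove the claim, fix $\alpha=p/q\in Q_0$. From now on constants may depend on $\alpha$. Put
$$t=p\theta_1-q\theta_2,\qquad\gamma=\delta_0e^{-q},\qquad\sigma=\gamma/8 .$$
Then $\omega\cdot\nabla t=0$. Every other frequency in the sums defining $S_0$ and $S_1$ has scalar product with $\omega$ of modulus at least $1/q$. Hence there are smooth functions $G_0,G_1$ on $\mathbb T^2$ with
$$S_0=1+\gamma\cos t+\omega\cdot\nabla G_0,\qquad S_1=1+\omega\cdot\nabla G_1 .$$
We write $\mathcal H[\Psi]=-\varepsilon\Delta\Psi+H(x,\nabla\Psi)$.

*Step 1: The vertex $z=0$.* On $\Omega=\{|z|\le r_1,\ |t-\pi|<\pi/3\}$, with $t$ taken modulo $2\pi$, set
$$\Psi=(1+\sigma)\big(\tfrac12S_0z^2-\varepsilon G_0\big)+Kz^4,\qquad\varphi=\cos\tfrac32(t-\pi),\qquad\tilde\Psi=\Psi-2\varepsilon\log\varphi .$$
Since $\omega\cdot\nabla\varphi=0$ and $\Delta\varphi/\varphi$ is constant,
$$\mathcal H[\tilde\Psi]-\mathcal H[\Psi]=2\varepsilon^2\frac{\Delta\varphi}\varphi+2\varepsilon^2\frac{|\nabla\varphi|^2}{\varphi^2}-4\varepsilon\,\nabla_\theta\Psi\cdot\frac{\nabla\varphi}\varphi\ge-C\varepsilon^2-2|\nabla_\theta\Psi|^2 .$$
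Also $|\nabla_\theta\Psi|^2\le C(z^4+\varepsilon^2)$. Using the definition of $a_0$, for $K\ge0$ we obtain
$$\mathcal H[\tilde\Psi]\ge-\varepsilon(1+\sigma)(1+\gamma\cos t)+\sigma a_0z^2-Cz^4-C(1+K)\varepsilon z^2-C\varepsilon^2,$$
with $C$ independent of $K$.

Fix $r_1$ small enough that $Cr_1^2\le\sigma/4$. By Lemma 2.1 we can then fix $K$ so large that $u_\varepsilon-\tilde\Psi$ attains its maximum over $\Omega$ at an interior point. There $c(\varepsilon)\ge\mathcal H[\tilde\Psi]$ and $\cos t\le-1/2$. Therefore, for small $\varepsilon$,
$$c(\varepsilon)\ge-\varepsilon(1-\gamma/4).\tag{5.3}$$

*Step 2: The vertex $z=\pi$.* Let $\Psi_1=\frac{1-\sigma}2S_1\zeta^2$ and $\Psi_2=-\sin^2(\zeta/2)$. For some small $r_2>0$,
$$H(x,\nabla\Psi_1)\le-\sigma\zeta^2/4\ \ \text{for }|\zeta|\le r_2,\qquad H(x,\nabla\Psi_2)\le-\tfrac14\sin^2z\ \ \text{on }\mathbb T^3 .$$

Choose $0<\tau\le1/8$ with $2\tau<\sin^2(r_2/4)$. Choose a smooth function $R$ such that $0\le R'\le1$, $R(y)=y$ for $y\le\tau$, and $R$ is constant for $y\ge2\tau$. Define
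$$\Psi_0=\Psi_2+R(\Psi_1-\Psi_2),\qquad|\zeta|\le\pi .$$
This function equals $\Psi_1$ near $z=\pi$ and equals $\Psi_2+R(2\tau)$ for $|\zeta|\ge r_2/2$. Hence it is smooth on $\mathbb T^3$. It vanishes on $z=\pi$ and is at most $-3/4$ on $z=0$. By convexity of $H$, we have $H(x,\nabla\Psi_0)<0$ for $z\ne0,\pi$.

Now let $\Psi=\Psi_0-\varepsilon(1-\sigma)G_1$, and let $x_\varepsilon$ minimize $u_\varepsilon-\Psi$. Then $c(\varepsilon)\le\mathcal H[\Psi](x_\varepsilon)$. In a fixed neighbourhood of $z=\pi$ and for small $\varepsilon$,
$$\mathcal H[\Psi]\le-\varepsilon(1-\gamma/8)+C\varepsilon^2 .$$
On each compact subset of $\{z\ne0,\pi\}$, $\mathcal H[\Psi]$ is bounded above by a negative constant for small $\varepsilon$. If $x_\varepsilon$ lay in either region, (5.3) would be violated. So $x_\varepsilon$ approaches $\{z=0\}$ as $\varepsilon\to0$. By Lemma 2.1,
$$\min_{z=\pi}u_\varepsilon\ge u_\varepsilon(x_\varepsilon)-\Psi(x_\varepsilon)-C\varepsilon\ge\min_{z=0}u_\varepsilon+\tfrac34-o(1).$$
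This proves the claim. ∎

**Remark 5.2.** Theorem 5.2 uses $P\ne0$. We make no claim about analytic Hamiltonians $|p|^2-f(x)$, or about dimension one.

## A Appendix

*Proof of Lemma 2.1.* The maximum principle gives $|\lambda v|\le\|V\|_\infty$ in (2.2) and $|c(\varepsilon)|\le\|V\|_\infty$ in (2.3). Differentiate the equation and multiply by $\nabla v$. At a maximum point of $|\nabla v|^2$ we obtain
$$\varepsilon|\nabla^2v|^2\le C(1+|\nabla v|^2).$$
Hence $\varepsilon|\Delta v|\le C(1+|\nabla v|)$ at that point. The equation then gives $|\nabla v|^2\le C(1+|\nabla v|)$ there. ∎

*Proof of Lemma 2.2.* We first consider $h_0$, for which
$$\nabla^\perp h_0=\big(1-(1+\cos x_1)\sin x_2,\ \ \sin x_1\,(1+\cos x_2)\big).$$
This formula shows that $z_0$ and $s$ are the only critical points modulo $\mathbb L$. It also shows that $\partial_2h_0=1$ on the sides of the columns. Moreover
$$h_*=5\pi/6+2-\sqrt3\in(5\pi/6,\pi).$$

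Let $\Phi(y)=h_0(0,y)=y+2+2\cos y$. Its local minimum values are $h_*+2\pi\mathbb Z$, and $\Phi(\pi/6)-2\pi<h_*<\Phi(\pi/6)$. Hence $\Phi<h_*$ on $(-\infty,m_2)$ and $\Phi>h_*$ on $(m_2,\infty)\setminus\{5\pi/6\}$. Also $m_2>-\pi$.

For fixed $x_2$, the function $h_0$ decreases from $\Phi(x_2)$ to $x_2$ as $|x_1|$ goes from $0$ to $\pi$. The decrease is strict unless $\cos x_2=-1$. So in column $0$ the level set $\{h_0=h_*\}$ has the form
$$\{\,|x_1|=\varrho(x_2),\ m_2\le x_2\le h_*\,\}.$$
Here $\varrho$ is continuous, vanishes exactly at $m_2$ and $5\pi/6$, and equals $\pi$ only at $h_*$.

On this set, $\nabla^\perp h_0$ points downwards for $x_1<0$ and upwards for $x_1>0$. This gives the four edges and their orientations. The sector at $s$ bounded by $e_1$ and $e_4$ is one on which $h_0>h_*$, which gives the last assertion of ii). The loop encloses the maximum point $z_0$, so iii) holds if $\mathcal D$ is small.

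Now fix $\mathcal D$, $t_0$ and $\chi$. As $(\alpha,\mu)\to0$, the difference $h-h_0$ tends to $0$ in every $C^k$ norm on column $0$. The point $s$ remains a non-degenerate critical point, and $h(s)=h(m)=h_*$. The Morse lemma near $s$ and the implicit function theorem elsewhere show that the above description persists. In particular, no new critical point appears outside $\mathcal D+\mathbb L$. By (2.4), assertions i)–iii) follow for small $\mu>0$ and $\alpha_0>0$.

Finally, $F(o)=0$, $\nabla F_1(o)=(0,\sin t_0)$ and $\nabla F_2(o)=(1,0)$. Therefore, uniformly in $\alpha\in I$,
$$X(o+y)=-\mu N_m(o)\sin t_0\;y+O(|y|^2).$$
This proves iv). ∎

*Proof of Lemma 4.1.* Let $R=\xi^2+K\varepsilon$ and $\psi=R^{-1/2}$, with $K\ge1$. By (2.6),
$$\frac{\mathcal L\psi}\psi=-\frac{g\xi^2+\varepsilon|\nabla\xi|^2}R+\frac{3\varepsilon|\nabla\xi|^2\xi^2}{R^2}-\frac{\varepsilon\,\xi\Delta\xi}R\quad\text{on }\bar U'.$$
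Since $\varepsilon/R\le1/K$, we can fix $K$ so that the second term is at most $g_0\xi^2/(2R)$. The last term is $O(\sqrt\varepsilon)$, and $|\nabla\xi|\ge c$. Hence $\mathcal L\psi\le-\beta\psi$ for some $\beta>0$ and all small $\varepsilon$.

It follows that $e^{\beta(t\wedge\tau)}\psi(Y_{t\wedge\tau})$ is a supermartingale. As $\psi\ge c$ on $\bar U'$, we get $\mathbb E_xe^{\beta\tau}\le C\psi(x)$. To conclude, observe that on $U$
$$\big(|h-h_*|+\varepsilon^{1/4}\big)^2\le2\xi^2\eta^2+2\sqrt\varepsilon\le C/\psi .\qquad∎$$
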